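\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\W{\mathcal{W}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\Fr{\mathrm{Fr}}

\title{The strong Markov property of the Brownian half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a strong Markov property for the Brownian half-plane and the free Brownian disk. A stopping set is a random closed set, attached to the boundary, that does not depend on the regions it avoids. If a compact stopping set is removed from the half-plane, the remaining components, completed for their intrinsic metrics, are a Brownian half-plane and a collection of Brownian disks, conditionally independent given the removed set. No regularity is assumed, and the set need not come from an exploration. We also treat unbounded stopping sets and prove a converse. This answers a question of Le Gall and Riera, who dealt with hulls centered at a boundary point or on a boundary segment.
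\end{abstract}

\section{Introduction}

The Brownian half-plane and the Brownian disk are random metric spaces that describe large random planar maps with a boundary \cite{BMR,Bet,BM,GM}. A basic tool in the study of these maps is their spatial Markov property: once part of the map has been revealed by peeling, the remaining parts are independent maps of the same kind \cite{Cur}. In the continuum, this property has been proved for particular families of sets. Le Gall and Riera \cite{LGR} showed that the complement of a hull centered at a boundary point of the Brownian half-plane, with its intrinsic metric, is a Brownian half-plane independent of the hull. They also treated hulls of boundary segments, and they asked for a general class of sets with this property, in analogy with the strong Markov property of Brownian motion. The purpose of this paper is to identify this class.

We now describe the results in more detail. Let $X$ be a Brownian half-plane or a free Brownian disk. A \emph{cell} is a compact region cut out of $X$ by finitely many peeling steps, with deterministic rational centers and radii. Each cell is a Brownian disk, and it can be resampled without changing the law of $X$. Let $K$ be a random closed set such that $K\cup\partial X$ is connected. We call $K$ a \emph{stopping set} if, for each cell, resampling this cell on the event that $K$ avoids it does not change the law of $(X,K)$. This holds whenever $K$ is given by a rule, possibly randomized, that only inspects an arbitrarily small neighborhood of the set it returns. We call the components of $X\setminus K$ the holes of $K$.

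Theorems \ref{main} and \ref{compact} state that, if $K$ is a compact stopping set, the completion of each hole for its intrinsic metric is a surface with a well-defined perimeter. Given all the information carried by $K$, the bounded holes are independent free Brownian disks with these perimeters, and the unbounded hole is an independent Brownian half-plane. Theorem \ref{main} also applies to unbounded stopping sets, for any holes that have been given a root in a way that does not look inside them. Finally, Theorem \ref{converse} is a converse in the setting of the question of \cite{LGR}. A compact set $K$ with connected complement, and with $K\cup\partial X$ connected, is a stopping set \emph{if and only if}, for every $r>0$, removing the filled $r$-neighborhood of $K$ leaves a Brownian half-plane that is independent of this neighborhood and of $K$. We do not know whether the case $r=0$ alone suffices. We do not address the other problem raised in \cite{LGR}, which is to characterize the half-plane itself by its Markov property.

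Markov properties for metric balls and hulls in Brownian surfaces can be found in \cite{Disks,spine,LGRdisk,MS}, and for random radii in the Brownian plane in \cite{Rie}. Gwynne and Miller \cite{GMperc} identified the complementary components of the scaling limit of a percolation interface. Mourichoux and Riera \cite{MR} study iterations of the peeling step of \cite{LGR} and their limits when the radius tends to $0$. All these sets are produced by explorations. Our definition is modeled on the stopping sets of random field theory \cite{Roz} and on the local sets of Schramm and Sheffield \cite{SS}. For discrete maps and metric graphs, Araya, Fredes and Sep\'ulveda proved a strong Markov property and its converse, and observed that stopping maps need not be obtainable by peeling (see \cite{AFS} and the companion paper cited there).

The usual proof of a strong Markov property replaces $K$ by the smallest set of a fixed lattice that contains it. A Brownian surface has no such lattice: the cells are random, and they are not stable under unions or intersections. Instead, we take the first cell of a fixed enumeration that nearly fills a hole. This choice involves looking at other cells, but we can hide all that was looked at by peeling one more thin layer. We then pass to the limit by a compactness argument, which is close to the one used in \cite{GMperc}. The main input is the one-step Markov property of the disk proved in \cite{LGRdisk}.

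The paper is organized as follows. Section \ref{sec:prelim} introduces surfaces, cells and resampling. Section \ref{sec:stop} defines stopping sets and states the strong Markov property. Section \ref{sec:fill} approximates holes by cells, Section \ref{sec:proofs} proves the strong Markov property, and Section \ref{sec:converse} proves the converse. Two technical proofs are given in the Appendix.

\medskip
\noindent{\bf Main notation.}
\begin{itemize}\setlength{\itemsep}{-1mm}
\item $N_r(A)$ closed $r$-neighborhood of $A$, and $\Fr(A)$ topological boundary of $A$ in $X$ (Sect.~\ref{sec:surf})
\item $\partial X$ and $X^\circ$ boundary and interior of the surface $X$ (Sect.~\ref{sec:surf})
\item $\wh O$ intrinsic completion of an open set $O$, and $\pi:\wh O\to X$ natural map (Sect.~\ref{sec:surf})
\item $\Theta_\ell$ law of the Brownian disk with perimeter $\ell$, or of the half-plane if $\ell=\infty$ (Sect.~\ref{sec:brown})
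\item $Y_w$ cell with address $w$, $U_w$ its topological interior, $\xi_w$ the removed pieces (Sect.~\ref{sec:cells})
\item $E_w$ event that $K$ avoids $Y_w$, and $\F_K$ $\sigma$-field of $K$ (Sect.~\ref{sec:def})
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces}\label{sec:surf}

A \emph{surface} is a quadruple $(X,D,V,\Lambda)$ of the following kind. The space $(X,D)$ is a boundedly compact length space, homeomorphic to the closed disk or to the closed half-plane, with boundary $\partial X$ and interior $X^\circ=X\setminus\partial X$. The measure $V$ is locally finite, has full support and does not charge $\partial X$. The curve $\Lambda:\R\to\partial X$ induces a homeomorphism from $\R/\ell\mathbb Z$ or from $\R$ onto $\partial X$, where $\ell\in(0,\infty]$ is the perimeter. The image of Lebesgue measure under this homeomorphism is the \emph{length measure}. We further require:
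\begin{itemize}
\item[(S1)] the intrinsic metric of $X^\circ$, that is, the infimum of the lengths of paths in $X^\circ$, coincides with $D$;
\item[(S2)] the measures $\ve^{-2}\mathbf 1_{\{D(x,\partial X)<\ve\}}V(\mathrm dx)$ converge vaguely to the length measure as $\ve\to0$.
\end{itemize}
Thus $D$ and $V$ determine $\ell$, and they determine $\Lambda$ up to its starting point and direction. The direction of $\Lambda$ orients $X$. Compact surfaces are compared using their perimeters and the Gromov--Hausdorff--Prokhorov-uniform metric of \cite{GM}. We write $\Fr(A)$ for the topological boundary of $A\subset X$, and $N_r(A)=\{x:D(x,A)\le r\}$.

Let $G\subset X$ be open. A \emph{$G$-isomorphism} onto a surface $X'$ is a homeomorphism $\phi:X\to X'$ with $\phi\circ\Lambda=\Lambda'$ that preserves the measure on $G$ and is isometric near each point of $G$. It preserves the lengths of paths in $G$. For $A$ closed,
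\begin{equation}\label{nbhd}
N_r(A)\subset G\quad\Longrightarrow\quad \phi(N_r(A))=N_r(\phi(A)).
\end{equation}
The inclusion $\subset$ is clear. Conversely, take a path of length at most $r$ that starts in $\phi(A)$. Its preimage stays in the closed set $N_r(A)$ as long as it stays in the open set $G$, so it leaves neither.

Let $O\subset X$ be open and connected, with intrinsic metric $d_O$, and set $O^\circ=O\setminus\partial X$. By (S1), $d_O$ restricts to the intrinsic metric of the dense subset $O^\circ$. Let $\wh O$ be the completion of $(O,d_O)$, with the measure $V_{|O}$, and let $\pi:\wh O\to X$ extend the inclusion. A \emph{root} of $O$ is a point $o\in\wh O\setminus O^\circ$. We say that \emph{$\wh O$ is a surface} if some boundary curve makes it a surface with interior $O^\circ$. We then denote its perimeter by $\ell_O$. Given a root $o$, we always use the boundary curve that starts at $o$ and induces the orientation of $X$ on $O^\circ$.

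Let $\phi$ be a $G$-isomorphism. If $O\subset G$, it induces an isometry from $\wh O$ onto $\wh{\phi(O)}$. If $X\setminus G$ is a compact subset of $O$, it induces a homeomorphism between these spaces, which is a local isometry off $X\setminus G$. When both completions are surfaces, this map preserves the length measure. This follows from (S2) off $X\setminus G$, and from $\phi\circ\Lambda=\Lambda'$ on the rest of the boundary.

Random surfaces, together with closed subsets, holes and roots, are considered up to isomorphism. Their law can be defined as that of the array of distances from these objects to points sampled from a probability measure equivalent to $V$. We do not comment on routine measurability questions.

\subsection{Brownian disks and the Brownian half-plane}\label{sec:brown}

Let $\Theta_\ell$ be the law of the curve-decorated free Brownian disk with perimeter $\ell<\infty$, and $\Theta_\infty$ that of the curve-decorated Brownian half-plane, normalized as in \cite{LGR}. We use the following known facts.
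\begin{itemize}
\item[(B1)] Each $\Theta_\ell$ is carried by surfaces. See \cite{Bet,BM} for the topology and \cite[Theorem 9]{Repre} for (S2). Property (S1) is built into the construction of \cite{Disks}. For the half-plane, see \cite[Section 3.1]{LGR} and use (B3).
\item[(B2)] $\Theta_\ell$ is invariant under the shifts $\Lambda\mapsto\Lambda(s+\cdot)$. The scaling $(D,V,\Lambda)\mapsto(\sqrt c\,D,c^2V,\Lambda(\cdot/c))$ maps $\Theta_\ell$ to $\Theta_{c\ell}$. For $\ell<\infty$, the mean volume is $\ell^2$ \cite{BM}.
\item[(B3)] Fix $A>0$. The hull of radius $A$ is the complement of the component of $X\setminus N_A(\Lambda(0))$ that is unbounded (if $\ell=\infty$) or contains $\Lambda(\ell/2)$ (if $\ell<\infty$). One can couple $\Theta_\ell$ and $\Theta_\infty$ so that, with probability tending to $1$ as $\ell\to\infty$, their hulls of radius $A$ are isometric, with matching measures and boundary curves (\cite[Proposition 4.2]{GM}, in the form used in \cite[Section 3.2]{LGR}).
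\item[(B4)] Almost surely, the distance between any two points is the infimum of the lengths of finite concatenations of geodesics along which $D(\Lambda(0),\cdot)$ is strictly monotone. The process $D(\Lambda(0),\Lambda(\cdot))/\sqrt3$ is a five-dimensional Bessel bridge if $\ell<\infty$, and a two-sided five-dimensional Bessel process if $\ell=\infty$. Both statements are read off the constructions of \cite{CC,Repre}.
\end{itemize}

Let $X$ have law $\Theta_\ell$, and let $t,b\in\R$ and $r>0$. Let $E$ be the event that $\Lambda(b)\notin N_r(\Lambda(t))$ and that the component $U$ of $X\setminus N_r(\Lambda(t))$ containing $\Lambda(b)$ is bounded. On $E$, set $Y=\overline U$ and $H=X\setminus U$, and write $U\cap\partial X=\Lambda((\alpha,\beta))$ with $\alpha<b<\beta$.

\begin{proposition}\label{onestep}
The following holds almost surely on $E$.
\begin{itemize}
\item[\rm(i)] $\Gamma=Y\cap H$ is a simple arc that meets $\partial X$ only at its ends $\Lambda(\alpha)$ and $\Lambda(\beta)$. The intrinsic metrics of $U$ and $X\setminus Y$ extend continuously to metrics on $Y$ and $H$. The space $Y$ is a surface, with a boundary curve equal to $\Lambda(\beta+\cdot)$ on $[\alpha-\beta,0]$.
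\item[\rm(ii)] $D$ is the largest pseudo-metric that is bounded by these two metrics on $Y$ and on $H$.
\item[\rm(iii)] Let $\xi$ consist of $\alpha$, $\beta$ and the measure metric space $H$, decorated by the arcs $H\cap\partial X$ and $\Gamma$, parametrized as in $X$ and in $Y$ respectively. Then $\xi$ determines the perimeter $\ell'$ of $Y$, and given $\xi$, $Y$ has law $\Theta_{\ell'}$.
\end{itemize}
\end{proposition}

For $\ell<\infty$, (i) and (iii) are Theorems 22 and 23 of \cite{LGRdisk}, in the curve-decorated form recalled in \cite[Section 3.2]{LGR}. The rest is derived in the Appendix.

\subsection{Cells and resampling}\label{sec:cells}

A \emph{word} is a finite sequence of letters $(t,r,b)\in\Q\times\Q_{>0}\times\Q$. We fix an enumeration of the words and one of $\Q$. Set $Y_\varnothing=X$. Given $Y_w$, with boundary curve $\Lambda_w$, apply the preceding step to $Y_w$ with parameters $(t,r,b)$. If $E$ holds and $b$ is the first rational with $\Lambda_w(b)\in U$, let $Y_{w(t,r,b)}$ be the resulting surface $Y$. In all other cases it is empty. A \emph{cell} is a nonempty compact $Y_w$.

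We write $D_w$ and $\ell_w$ for the metric and perimeter of $Y_w$, and $U_w$ for its topological interior in $X$. The successive sets $H$ are the \emph{pieces} of $w$, and $\xi_w$ is the list of the successive variables $\xi$. Induction on the length of $w$ gives the following properties of a cell.
\begin{itemize}
\item[(C1)] $Y_w^\circ=U_w\setminus\partial X$, we have $D\le D_w$, and $D_w$ is the intrinsic metric on $Y_w^\circ$. Hence $\wh{U_w}=Y_w$.
\item[(C2)] $X\setminus U_w$ is the union of the pieces, and it contains all the balls used along $w$. The set $\Fr(Y_w)$ is a finite union of nondegenerate arcs of $\partial Y_w$, each contained in a piece.
\item[(C3)] $X$ is the metric gluing of $Y_w$ and the pieces, according to instructions contained in $\xi_w$. Given $\xi_w$, $Y_w$ has law $\Theta_{\ell_w}$.
\end{itemize}
For (C2), note that a step intersects the previous arcs with $\Lambda_w([\alpha,\beta])$ and adds $\Gamma$. A degenerate intersection is an end of $\Gamma$.

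To \emph{resample} the cell $Y_w$, take a surface $Y'$ whose conditional law given everything else is $\Theta_{\ell_w}$, and glue it to the pieces in place of $Y_w$. Call the result $X'$. By (C3), $X$ and $X'$ are independent and identically distributed given $\xi_w$. Let $\phi:X\to X'$ be the identity on the pieces, and on $Y_w$ any homeomorphism onto $Y'$ that matches the boundary curves. Then $\phi$ is an $(X\setminus Y_w)$-isomorphism. Indeed, in both gluings, a short chain that starts near a given point outside the cell cannot reach the cell.

\begin{lemma}\label{locality}
Let $\phi:X\to X'$ be a $G$-isomorphism between surfaces for which Proposition \ref{onestep}(i) holds at all steps. If $Y_v$ is a cell of $X$ and $X\setminus U_v\subset G$, then $Y'_v=\phi(Y_v)$ and $\Lambda'_v=\phi\circ\Lambda_v$. Moreover, $\phi$ maps the pieces of $v$ isometrically onto those in $X'$, and $\xi'_v=\xi_v$.
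\end{lemma}

\begin{proof}
Consider the first step, for which $H\subset G$. By \eqref{nbhd}, $\phi$ maps the ball onto the corresponding ball of $X'$. So it maps $U,Y,H$ onto $U',Y',H'$, and $\alpha,\beta$ are unchanged. It preserves the intrinsic metric of $X\setminus Y$, and near each point of $G\cap Y$ it preserves that of $U$. By (S2), it preserves the length measure on $\Gamma$, so it matches the boundary curves of $Y$ and $Y'$. Thus $\phi:Y\to Y'$ is a $(G\cap Y)$-isomorphism, and we can iterate.
\end{proof}

\section{Stopping sets}\label{sec:stop}

\subsection{Definition and examples}\label{sec:def}

Let $X$ have law $\Theta_\ell$ with $\ell\in(0,\infty]$. A closed set $K\subset X$ is \emph{attached} if $K\cup\partial X$ is connected. Its \emph{holes} are the components of $X\setminus K$. Adding holes to an attached set gives an attached set. If $K$ is random, let $E_w$ be the event that $Y_w$ is a cell disjoint from $K$.

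\smallskip
\noindent{\bf Definition.} A random attached set $K$ is a \emph{stopping set} if, for every word $w$, the pair $(X',\phi(K))$ obtained by resampling $Y_w$ has the same law on $E_w$ as $(X,K)$.
\smallskip

Equivalently, given $E_w$, $\xi_w$ and the traces of $K$ on the pieces, $Y_w$ still has law $\Theta_{\ell_w}$.

We also allow \emph{marks}, which consist of a real random variable $\zeta$ and a list $(O_i,o_i)_{i\in I}$ of distinct rooted holes, with $I\subset\{0,1,\dots\}$ possibly random. Resampling keeps $\zeta$ and carries the rooted holes by $\phi$. The \emph{configuration} consists of $X$, $K$ and the marks. We call $K$ a \emph{marked stopping set} if the identity in law of the definition holds for configurations. In that case, for any function $Z$ of the configuration,
\begin{equation}\label{cond}
\text{if resampling $Y_w$ leaves $Z$ unchanged on $E_w$, then $Y_w$ has law $\Theta_{\ell_w}$ given $E_w$, $\xi_w$ and $Z$.}
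\end{equation}
We let $\F_K$ be the $\sigma$-field of the events of the configuration that, for every $w$, are a.s.\ unchanged on $E_w$ by the resampling of $Y_w$. It contains all information that can be read in arbitrarily small neighborhoods of $K$, including the intrinsic geometry of the interior of $K$.

If an event $A\subset E_w$ implies the same event for the resampled configuration, then the two events are a.s.\ equal, since they have the same probability. This gives the following principle.

\begin{lemma}\label{inherit}
Let $K$ be a marked stopping set, and let $L\supset K$ be an attached set with marks, given by a function of the configuration. Assume that, whenever a cell disjoint from $L$ is resampled, this function returns the image of $L$ and of its marks. Then $L$ is a marked stopping set.
\end{lemma}

Stopping sets can be recognized by an analog of Galmarino's test. A \emph{local rule} assigns measurably to each surface $X$ a probability measure $\kappa_X$ on attached sets, with the following property. Every $G$-isomorphism $\phi:X\to X'$ maps the restriction of $\kappa_X$ to $\{K\subset G\}$ onto the restriction of $\kappa_{X'}$ to $\{K\subset\phi(G)\}$. A set $K$ sampled from a local rule is a stopping set, because
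$$\E[F(X',\phi(K));E_w]=\E\Big[\int\kappa_{X'}(\mathrm dL)\,F(X',L)\,\mathbf 1_{\{Y'_w\text{ is a cell disjoint from }L\}}\Big]=\E[F(X,K);E_w].$$
By \eqref{nbhd}, the following are local rules. They remain so if, in the half-plane, the bounded holes are filled in.
\begin{itemize}
\item[(a)] $K=N_r(\Lambda(J))$ for any closed set $J\subset\R$. The hulls of \cite{LGR} are the cases where $J$ is a point or a segment.
\item[(b)] $K$ is the union of the unit balls centered at the first $n$ positions of a random walk started at $\Lambda(0)$, each step being sampled from the normalized volume of the current ball.
\item[(c)] $K=N_1(S)$, where $S$ consists of $\Lambda(0)$ and the points of a Poisson process of intensity $V$ that are joined to it by a chain of Poisson points with steps of length at most $1$.
\item[(d)] Let $B_i$, $i\in\mathbb Z/3\mathbb Z$, be the unit balls at three given boundary points, and $e_i=\mathbf 1_{\{V(B_i)>1\}}$. If the $e_i$ are all equal, let $K=B_0\cup B_1\cup B_2$. Otherwise let $K=B_i\cup B_{i+1}$ for the unique $i$ with $(e_i,e_{i+1})=(0,1)$.
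\end{itemize}
In (d), one cannot tell which balls are used without examining some of them. This is why we do not define stopping sets through explorations.

\subsection{The strong Markov property}

\begin{theorem}\label{main}
Let $X$ be a Brownian half-plane or a free Brownian disk, and let $K$ be a marked stopping set with rooted holes $(O_i,o_i)_{i\in I}$. Almost surely, each $\wh O_i$ is a surface, whose perimeter $\ell_i$ is infinite if and only if $O_i$ is unbounded. The perimeters are $\F_K$-measurable. Given $\F_K$, the rooted surfaces $\wh O_i$ are independent, with respective laws $\Theta_{\ell_i}$.
\end{theorem}

For compact sets, suitable marks always exist.

\begin{theorem}\label{compact}
Let $K$ be a compact stopping set. Almost surely, the completions of all its holes are surfaces, and the perimeters of the bounded holes are square-summable. Rank the bounded holes by decreasing perimeter, breaking ties uniformly at random, and root them at independent uniform boundary points. In the half-plane, root the unbounded hole $O_0$ at $\Lambda(a_K-1)$, where $a_K=\min\{t:\Lambda(t)\in K\}$ and $a_\varnothing=0$. Then $K$ is a marked stopping set.

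In particular, $\wh O_0$ is a Brownian half-plane, independent of $\F_K$ and of the bounded holes. Given $\F_K$, the completions of the bounded holes are independent free Brownian disks.
\end{theorem}

By (B2), the root of $O_0$ may be shifted by any $\F_K$-measurable amount, for instance to the point where the boundary first meets $K$. Example (a) then gives the Markov properties of \cite[Sections 3.2 and 7]{LGR}. Regularity is a conclusion here, not an assumption. For instance, the topological boundary of a bounded hole $O$ is contained in the continuous curve $\pi(\partial\wh O)$.

\section{Approximating holes by cells}\label{sec:fill}

Throughout this section, $X$ has law $\Theta_\ell$ with $\ell<\infty$.

\subsection{Optional families}

A random set $\W$ of words is \emph{optional} if the $Y_w$, $w\in\W$, are cells with disjoint interiors $Y_w^\circ$, and if each $Y_w$ has law $\Theta_{\ell_w}$ given $\{w\in\W\}$ and $\ell_w$. By (B2), we then have
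\begin{equation}\label{squares}
\E\Big[\sum_{w\in\W}\ell_w^2\Big]=\E\Big[\sum_{w\in\W}V(Y_w)\Big]\le\ell^2 .
\end{equation}

\begin{lemma}\label{tight}
For all $a,\eta>0$, there is a compact set $\C$ of surfaces, stable under shifts of the boundary curve, with the following property. For every optional $\W$, with probability at least $1-\eta$, all cells $Y_w$ with $w\in\W$ and $V(Y_w)\ge a$ belong to $\C$.
\end{lemma}

\begin{proof}
By \eqref{squares}, the expected number of exceptions is at most $\ell^2\sup_s s^{-2}\Theta_s(V(Y)\ge a,\ Y\notin\C)$. Since the volume is integrable under $\Theta_1$, the quantity $s^{-2}\Theta_s(V(Y)\ge a)=s^{-2}\Theta_1(V(Y)\ge as^{-2})$ tends to $0$ as $s\to0$. It clearly does so as $s\to\infty$. Choose $\delta$ so that it is at most $\eta/\ell^2$ outside $[\delta,1/\delta]$. By (B1) and inner regularity, some compact set $\C_1$ of surfaces has $\Theta_1$-probability at least $1-\eta\delta^2/\ell^2$. Let $\C$ consist of the shifts of the elements of $\C_1$, rescaled by factors $c\in[\delta,1/\delta]$.
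\end{proof}

\subsection{Peeling a layer}

Fix a word $v$ and a rational $\ve>0$, and argue on the event that $Y_v$ is a cell. Let $F$ be either $\Fr(Y_v)$ or the singleton formed by the center of the last ball used in $v$. We construct a tree $\T(v,F,\ve)$ of words, whose role is to remove $N_\ve(F)$.

Let $w$ be an extension of $v$ such that $Y_w$ is a cell, and set $m_w=D(F,Y_w)$. Since $F\cap U_w=\varnothing$, a shortest path from $F$ to $Y_w$ avoids $Y_w$ until its last point, which lies in $\Fr(Y_w)$. Hence resampling $Y_w$ changes neither $m_w$ nor the smallest $\tau_w\ge0$ with $D(F,\Lambda_w(\tau_w))=m_w$. Both are therefore a.s.\ functions of $\xi_w$. By (C2), there is a rational $t$ such that $\Lambda_w(t)$ and $\Lambda_w(\tau_w)$ lie in a common piece, at distance at most $\ve$ for the metric of this piece. Let $t_w$ be the first such rational. It is a function of $\xi_w$, and $D(F,\Lambda_w(t_w))\le m_w+\ve$.

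The tree starts from $v$. A vertex $w$ is \emph{terminal} if $m_w>\ve$, which includes the case $F=\varnothing$. Otherwise its children are the words $w(t_w,\ve,b)$ that define cells. All balls used after $v$ lie in $N_{3\ve}(F)$. Whether $w$ is a vertex, or a terminal vertex, is determined by $\xi_w$. Incomparable vertices give cells with disjoint interiors. Hence each generation of the tree is optional.

\begin{lemma}\label{termination}
Almost surely, $V(Y_w)\to0$ along every infinite branch of $\T(v,F,\ve)$.
\end{lemma}

\begin{proof}
Fix $a,\eta>0$, and take $\C$ as in Lemma \ref{tight}. By compactness and full support, the open balls of radius $\ve$ in surfaces of $\C$ all have volume at least some $c>0$. With probability at least $1-\eta$, the conclusion of Lemma \ref{tight} holds for infinitely many generations. On this event, a branch whose volumes stayed above $a$ would lose volume at least $c$ infinitely often, which is impossible.
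\end{proof}

A peeling step discards the components that do not touch the boundary of the current cell. The next lemma shows that this is harmless.

\begin{lemma}\label{follow}
Almost surely, for every nonempty connected open set $C\subset X$, there exists $\ve_0(C)>0$ such that the following holds for all rational $\ve\le\ve_0(C)$.
\begin{itemize}
\item[\rm(i)] If $C\subset U_w$, $t\in\Q$, and the ball of radius $\ve$ of $Y_w$ centered at $\Lambda_w(t)$ misses $C$, then $C\subset U_{w(t,\ve,b)}$ for some $b$.
\item[\rm(ii)] If $C\subset U_v$ and $C\cap N_{3\ve}(F)=\varnothing$, then $C\subset U_w$ for some terminal vertex $w$ of $\T(v,F,\ve)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $z\in C\cap X^\circ$, and two simple paths from $z$ to $\partial X$ that meet only at $z$. Their parts outside $C$ are disjoint compact sets. Take $2\ve_0(C)$ smaller than the distance between these sets. The ball in (i) has $D$-diameter at most $2\ve$, so it misses one of the two paths. Following this path until it hits $\partial Y_w$, we see that the component containing $C$ of the complement of the ball in $Y_w$ meets $\partial Y_w$. This component then contains a point $\Lambda_w(b)$ with $b\in\Q$, which proves (i).

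For (ii), use (i) to follow $C$ down the tree. The volumes stay above $V(C)>0$, so the branch is finite by Lemma \ref{termination}.
\end{proof}

\subsection{Selecting the cells}

Let $K$ be a marked stopping set. A word $v$ is \emph{$\ve$-good} for a hole $O$ if $Y_v$ is a cell and
$$O\setminus N_\ve(K)\subset U_v\subset Y_v\subset O.$$
Fix $z\in O^\circ$. For small $\delta$, let $C_\delta$ be the component of $X\setminus N_\delta(K)$ that contains $z$. These open sets increase to $O$ as $\delta\downarrow0$, so each compact subset of $O$ lies in one of them.

\begin{lemma}\label{good}
Almost surely, every hole has an $\ve$-good word, for every $\ve>0$.
\end{lemma}

\begin{proof}
Choose $C=C_\delta$ containing the compact set $\{x\in O:D(x,K)\ge\ve\}$, and a rational $\rho>0$ with $\rho\le\min(\ve_0(C),\delta/4)$. Suppose that $C\subset U_w$ and that $Y_w$ meets $K$. Then $\partial Y_w$ meets $K$, since otherwise $K\cap Y_w$ would be a proper open and closed subset of $K\cup\partial X$. Pick a rational $t$ with $y=\Lambda_w(t)\in N_\rho(K)$. Apply Lemma \ref{follow}(i) at $y$ with radius $\rho$, and then Lemma \ref{follow}(ii) with $F=\{y\}$. This gives an extension $w'$ of $w$ with $C\subset U_{w'}$ and $D(y,Y_{w'})>\rho$.

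Start from the empty word and repeat this operation. The successive points $y$ are at mutual distances larger than $\rho$, so the procedure stops. The last cell is connected, contains $C$ in its interior and avoids $K$, so its word is $\ve$-good.
\end{proof}

For rational $\ve>0$, let $v(O)$ be the first $\ve$-good word for $O$. Let $\W_\ve$ be the set of all terminal vertices of the trees $\T(v(O),\Fr(Y_{v(O)}),\ve)$, as $O$ ranges over the holes. The next proposition is the key step.

\begin{proposition}\label{select}
{\rm(i)} For every $w$, the event $\{w\in\W_\ve\}$ is contained in $E_w$ and is a.s.\ unchanged by the resampling of $Y_w$. In particular, $\W_\ve$ is optional.

{\rm(ii)} Almost surely, for every hole $O$, there are words $w_n\in\W_{1/n}$, defined for large $n$, such that $Y_{w_n}\subset O$ and each compact subset of $O$ lies in $U_{w_n}$ for large $n$.
\end{proposition}

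\begin{proof}
(i) Suppose that $w\in\W_\ve$ comes from the hole $O$, and write $v=v(O)$. Every path from $Y_w$ to $K$ meets $\Fr(Y_v)$, and $w$ is terminal, so $D(Y_w,K)>\ve$. Resample $Y_w$, and set $G=X\setminus Y_w$. By \eqref{nbhd}, $\phi$ maps $N_\ve(K)$ onto $N_\ve(\phi(K))$.

Let $u$ be any $\ve$-good word for $O$. Then $Y_w\subset O\setminus N_\ve(K)\subset U_u$, so that $X\setminus U_u\subset G$. By Lemma \ref{locality}, $u$ is $\ve$-good for $\phi(O)$. The same argument applies to $\phi^{-1}$. Thus $O$ and $\phi(O)$ have the same good words, and $v(\phi(O))=v$. Finally, being a terminal vertex of the tree of $v$ depends only on $\xi_w$. So $w\in\W_\ve$ still holds after resampling. This proves the first assertion, and the second one follows from \eqref{cond}.

(ii) Fix $\delta$ and let $\ve\le\min(\ve_0(C_\delta),\delta/4)$. With $v=v(O)$, we have $C_\delta\subset U_v$ and $\Fr(Y_v)\subset N_\ve(K)$. By Lemma \ref{follow}(ii), $C_\delta\subset U_w$ for some $w\in\W_\ve$. We can therefore let $w_n$ be the unique word of $\W_{1/n}$ with $z\in U_{w_n}$.
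\end{proof}

We will pass to the limit with the following deterministic lemma, which is proved in the Appendix.

\begin{lemma}\label{limit}
Let $O\subset X$ be open and connected. Let $Y_n\subset O$ be cells such that each compact subset of $O$ lies in the topological interior of $Y_n$ for large $n$. Equip $Y_n$ with a shift $\Lambda_n$ of its boundary curve, and assume that $Y_n$ converges to a surface $Y$. Then $\wh O$ is a surface, and it is isomorphic to $Y$ for some choice of root. If $\Lambda_n(0)$ converges to $o$ in $\wh O$, this root can be taken to be $o$.
\end{lemma}

\section{Proof of the strong Markov property}\label{sec:proofs}

\subsection{The Brownian disk}

\begin{proposition}\label{disk}
Let $\ell<\infty$, and let $K$ be a stopping set.
\begin{itemize}
\item[\rm(i)] Almost surely, $\wh O$ is a surface for every hole $O$. Moreover, $\E[\sum_O\ell_O^2]\le\ell^2$.
\item[\rm(ii)] Suppose that $O=X\setminus K$ is connected or empty, and that $K$ is a marked stopping set with marks $(O,o)$ and $\zeta$. Given $\{O\ne\varnothing\}$, $\zeta$ and $\ell_O$, the rooted surface $\wh O$ has law $\Theta_{\ell_O}$.
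\end{itemize}
\end{proposition}

\begin{proof}
(i) Fix $a,\eta>0$. Let $A_n$ be the event of Lemma \ref{tight} for $\W_{1/n}$. With probability at least $1-\eta$, $A_n$ occurs infinitely often. On this event, consider any hole with $V(O)>a$, and the words $w_n$ of Proposition \ref{select}(ii). The cells $Y_{w_n}$ belong to $\C$ for all large $n$ such that $A_n$ occurs. By compactness and Lemma \ref{limit}, $\wh O$ is a surface, and $\ell_{w_n}\to\ell_O$ along these values of $n$.

Since $a$ and $\eta$ are arbitrary, all the $\wh O$ are a.s.\ surfaces. Moreover, in any measurable enumeration of the holes, $\ell_{w_n}\to\ell_O$ in probability for each hole. The bound follows from \eqref{squares} and Fatou's lemma.

(ii) For a cell $Y_w\subset O$, let $\sigma_w$ be the smallest $t\ge0$ that minimizes $d_O(o,\Lambda_w(t))$. Let $\wt Y_w$ be $Y_w$ with its curve shifted by $\sigma_w$. A shortest path from $o$ to $Y_w$ in $\wh O$ avoids $Y_w$ until its last point, which lies on $\partial Y_w$. So resampling $Y_w$ does not change $\sigma_w$. By \eqref{cond}, Proposition \ref{select}(i) and (B2), $\wt Y_w$ has law $\Theta_{\ell_w}$ given $\{w\in\W_{1/n}\}$, $\zeta$ and $\ell_w$.

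Since $O$ is dense in $\wh O$, we have $d_O(o,Y_{w_n})\to0$. The argument of (i), with the last assertion of Lemma \ref{limit}, then shows that $\wt Y_{w_n}$ converges in probability to the rooted surface $\wh O$, on $\{O\neq\varnothing\}$.

Let $h\ge0$ be bounded and measurable, and let $\Psi\ge0$ be a bounded continuous function of a surface. Set $\Psi^*(s)=s^{-2}\int\Theta_s(\mathrm dY)\,V(Y)\Psi(Y)$, which is bounded and continuous by (B2). Then
$$\E\Big[h(\zeta)\sum_{w\in\W_{1/n}}V(Y_w)\,\Psi(\wt Y_w)\Big]=\E\Big[h(\zeta)\sum_{w\in\W_{1/n}}V(Y_w)\,\Psi^*(\ell_w)\Big],$$
because both sides equal $\E[h(\zeta)\sum_w\ell_w^2\Psi^*(\ell_w)]$. The sums are bounded by $\|\Psi\|_\infty V(X)$. The words other than $w_n$ contribute at most $\|\Psi\|_\infty V(O\setminus Y_{w_n})$, which tends to $0$. By dominated convergence, with expectations now restricted to $\{O\ne\varnothing\}$,
$$\E[h(\zeta)V(O)\Psi(\wh O)]=\E[h(\zeta)V(O)\Psi^*(\ell_O)].$$
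This identity extends to all measurable $\Psi\ge0$. Replacing $\Psi(Y)$ by $\Psi(Y)/V(Y)$, we get
$$\E[h(\zeta)\Psi(\wh O)]=\E[h(\zeta)V(O)\,\ell_O^{-2}\,\Theta_{\ell_O}(\Psi)].$$
The right-hand side is unchanged if $\Psi$ is replaced by the function that takes the value $\Theta_s(\Psi)$ on all surfaces of perimeter $s$. Hence $\E[h(\zeta)\Psi(\wh O)]=\E[h(\zeta)\Theta_{\ell_O}(\Psi)]$. Since $\Psi$ may depend on the perimeter, this proves (ii).
\end{proof}

\subsection{The Brownian half-plane}

We first exhaust the half-plane by cells.

\begin{lemma}\label{exhaust}
Let $\ell=\infty$. There are random words $u_n$, possibly undefined, such that $Y_{u_n}$ is a cell, each event $\{u_n=u\}$ is determined by $\xi_u$, and $\P(N_R(\Lambda(0))\subset U_{u_n})\to1$ for every $R$.
\end{lemma}

\begin{proof}
Set $\rho_n=\min_{s\le0}D(\Lambda(n),\Lambda(s))$ and $\rho_n'=D(\Lambda(n),\Lambda(0))$. By (B2) and (B4), $\rho'_n-\rho_n$ has the law of $\sqrt n(\rho'_1-\rho_1)$, and $\rho_1'>\rho_1$ a.s. Let $k=\lceil\rho_n\rceil$, and suppose that $k<\rho_n'$. The ball $N_k(\Lambda(n))$ misses $\Lambda(0)$. It contains a path from $\Lambda(n)$ to some $\Lambda(s)$ with $s<0$, and this path separates $\Lambda(0)$ from infinity. So the component of $\Lambda(0)$ in the complement of the ball is bounded. Let $u_n=(n,k,b)$ be the corresponding one-letter word.

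The conditions $0\in(\alpha,\beta)$ and $\lceil\rho_n\rceil=k$ can be read in the removed piece, since it contains the ball. Finally, $U_{u_n}$ contains the open ball of radius $\rho_n'-\rho_n-1$ centered at $\Lambda(0)$.
\end{proof}

Let $K$ be a stopping set of the half-plane, and $u$ a word. Given that $Y_u$ is a cell, and given $\ell_u$, the set $K\cap Y_u$ is a stopping set of the Brownian disk $Y_u$. Indeed, the cells of $Y_u$ are the $Y_{uw}$, and resampling $Y_{uw}$ in $X$ resamples it in $Y_u$ and keeps $\xi_u$. Moreover, $K\cap Y_u$ is attached in $Y_u$: a nonempty open and closed subset of $(K\cap Y_u)\cup\partial Y_u$ contained in $Y_u^\circ$ would disconnect $K\cup\partial X$.

\begin{proposition}\label{onehole}
Let $\ell\in(0,\infty]$. Let $K$ be a marked stopping set such that $O=X\setminus K$ is connected or empty, with marks $(O,o)$ and $\zeta$. Almost surely on $\{O\neq\varnothing\}$, $\wh O$ is a surface, and $\ell_O=\infty$ if and only if $O$ is unbounded. Given $\{O\ne\varnothing\}$, $\zeta$ and $\ell_O$, the rooted surface $\wh O$ has law $\Theta_{\ell_O}$.
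\end{proposition}

\begin{proof}
Only the case $\ell=\infty$ remains. Resampling does not change whether $O$ is bounded, so we may assume that $\zeta$ records this. If $O\neq\varnothing$ and $\pi(o)\in U_{u_n}$, let $O_n$ be the component of $O\cap Y_{u_n}$ that contains the points of $O$ close to $o$ in $\wh O$. Otherwise set $O_n=\varnothing$. On $\{O\ne\varnothing\}$, the distance $R_n=D(\pi(o),X\setminus U_{u_n})$ tends to $\infty$ in probability. The spaces $\wh O$ and $\wh O_n$ have the same ball of radius $R_n/3$ around $o$, with the same metric and measure.

Fix $u$. In the disk $Y_u$, consider the set equal to $Y_u\setminus O_n$ if $u_n=u$, and to $Y_u$ otherwise. It is attached. If $u_n=u$ and $Y_{uw}\subset O_n$, then $E_{uw}$ holds, and resampling $Y_{uw}$ keeps $\xi_u$ and $\zeta$ and transports $(O_n,o)$. So, given $\ell_u$, this set is a marked stopping set of $Y_u$. Apply Proposition \ref{disk} and sum over $u$. We find that $\wh O_n$ is a surface, and that
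\begin{equation}\label{On}
\text{given $\{O_n\ne\varnothing\}$, $\zeta$ and $\ell_{O_n}$, the rooted surface $\wh O_n$ has law $\Theta_{\ell_{O_n}}$.}
\end{equation}
On the event that $O$ is nonempty and bounded, $O_n=O$ with probability tending to $1$, and the result follows.

Now condition on $O$ being unbounded. The diameter of $\wh O_n$ is at least $R_n/3$. By scaling, the diameter is tight under the laws $\Theta_s$ with $s$ bounded, so \eqref{On} forces $\ell_{O_n}\to\infty$ in probability. Fix $A>0$. By \eqref{On} and (B3), we can couple $\wh O_n$ with a Brownian half-plane independent of $\zeta$ so that, with probability tending to $1$, they have the same ball of radius $A$ and the same boundary curve on $[-A,A]$.

In particular, with probability tending to $1$, this part of the boundary curve of $\wh O_n$ stays within distance $R_n/3$ of $o$. By (S2), the curves obtained for two values of $n$ agree as long as they stay in the smaller of the two balls. They therefore define a curve $\lambda:\R\to\wh O$. Jointly with $\zeta$, the balls of $(\wh O,\lambda)$ have the law of the balls of an independent Brownian half-plane. So $(\wh O,\lambda)$ has law $\Theta_\infty$ and is independent of $\zeta$. Its interior is $O^\circ$, because this is a local property that holds in each $\wh O_n$.
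\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i$, and set $O_i=\varnothing$ if $i\notin I$. Let $\zeta'$ be any real function of the configuration that is unchanged when a cell contained in $O_i$ is resampled. By Lemma \ref{inherit}, $X\setminus O_i$, with marks $(O_i,o_i)$ and $\zeta'$, is a marked stopping set. By Proposition \ref{onehole}, $\wh O_i$ is a surface, and it has law $\Theta_{\ell_i}$ given $\zeta'$ and $\ell_i$.

As noted in Section \ref{sec:surf}, resampling a cell disjoint from $K$ preserves all the perimeters, so they are $\F_K$-measurable. Resampling a cell of $O_i$ also preserves the rooted surfaces $\wh O_j$, $j\ne i$. We may thus take for $\zeta'$ any variable measurable with respect to $\F_K$ and these surfaces. Given all of this information, $\wh O_i$ has law $\Theta_{\ell_i}$. Integrating out the holes one at a time gives the conditional independence.
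\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
In the disk, the assertions on bounded holes are Proposition \ref{disk}(i). In the half-plane, the union of $K$ and its bounded holes is bounded, so it lies in $U_{u_n}$ with probability tending to $1$. The bounded holes are then holes of $K\cap Y_{u_n}$, and we apply Proposition \ref{disk}(i) in each $Y_u$.

Resampling a cell disjoint from $K$ preserves $a_K$, as well as the perimeters and length measures of the bounded holes. It therefore transports the conditional law of the marks given $(X,K)$. So $K$ is a marked stopping set, and Theorem \ref{main} gives the remaining assertions.
\end{proof}

\section{A converse}\label{sec:converse}

Let $X$ be a Brownian half-plane. Let $K$ be any random nonempty compact attached set with connected complement. For $r>0$, let $O_r$ be the unbounded hole of $N_r(K)$, rooted as in Theorem \ref{compact}, and set $I_r=X\setminus\overline{O_r}$. When $\wh O_r$ is a surface, we denote its boundary curve by $\lambda$.

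We view the removed region with its intrinsic metric, its volume, the subset $K$, and the way in which $\Lambda$ and $\lambda$ run along it. To encode this, sample independent points $x_1,x_2,\dots$ from the normalized volume of $I_r$. For $A\subset X$, let $\delta(x_i,A)$ be the infimum of the lengths of paths from $x_i$ to $A$ that stay in $I_r$, except possibly at their last point. Let $\Xi_r$ be the collection of the variables
$$V(I_r),\quad\delta(x_i,x_j),\quad\delta(x_i,K),\quad\delta(x_i,\Lambda(J)),\quad\delta(x_i,\pi\lambda(J)),\quad\mathbf 1_{\{\Lambda(J)\cap\pi\lambda(J')\ne\varnothing\}},$$
where $J$ and $J'$ range over compact intervals with rational ends.

\begin{theorem}\label{converse}
The set $K$ is a stopping set if and only if, for every $r>0$, $\wh O_r$ is a.s.\ a surface, has law $\Theta_\infty$, and is independent of $\Xi_r$.
\end{theorem}

\begin{proof}
Suppose that $K$ is a stopping set. By \eqref{nbhd} and Lemma \ref{inherit}, $X\setminus O_r$, with its rooted hole, is a marked stopping set. So $\wh O_r$ is a surface with law $\Theta_\infty$. Resampling a cell of $O_r$ transports $\lambda$ and is a local isometry near $\overline{I_r}$. It therefore preserves $\zeta=\E[h(\Xi_r)\mid X,K]$ for every bounded $h$. Proposition \ref{onehole} with this mark gives the independence. We prove the converse in two steps.

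\smallskip
\noindent{\it Step 1: for almost every $r$, $(X,K)$ is obtained by gluing $\wh O_r$ to $\Xi_r$.}
Choose a dense sequence in $X$, and a geodesic between each pair of its points. The function $D(\cdot,K)$ is Lipschitz along these geodesics. By Banach's indicatrix theorem and Fubini's theorem, almost every $r$ has the following property: a.s., the level set $\{D(\cdot,K)=r\}$ has zero volume, avoids the sequence, and meets each chosen geodesic finitely many times. Fix such an $r$, drop it from the notation, and write $Y=\wh O$. The level set contains $\Fr(O)$.

We first check that $\pi(Y)=\overline O$. Let $S$ be a compact topological half-disk of $X$ whose topological interior contains $X\setminus O$. The compact arc $\Fr(S)\subset O$ separates $Y$ into two open sets, one of which is the unbounded set $X\setminus S$. Since $Y$ has one end, the other is bounded. So $\pi^{-1}(S)$ is compact, and $\pi(Y)$ is closed.

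On the disjoint union of $Y$ and $\{x_1,x_2,\dots\}$, let $\Delta$ be the largest pseudo-metric that is bounded by $d_O$ on $Y$ and satisfies
$$\Delta(x_i,x_j)\le\delta(x_i,x_j),\qquad \Delta(x_i,\lambda(t))\le\sup_J\delta(x_i,\pi\lambda(J)),$$
where $J$ ranges over the rational intervals containing $t$ in their interior. The supremum lies between $D(x_i,\pi\lambda(t))$ and $\delta(x_i,\pi\lambda(t))$. So $\Delta$ is at least the $D$-distance between the images in $X$. We claim that they are equal.

Each $x\in\Fr(O)$ is joined to $K$ by a geodesic that lies in $I$ apart from $x$. So $\inf_i\delta(x_i,x)=0$, and all preimages of $x$ in $Y$ are at $\Delta$-distance $0$ from one another. Now cut a chosen geodesic at its finitely many visits to $\Fr(O)$. A part running in $O$ lifts to a path of the same length in $Y$. A part running in $I$ can be replaced, at arbitrarily small cost, by a chain through points $x_i$. The claim follows by density.

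Thus $X$ is the completion of the quotient space defined by $\Delta$. The measure $V$ is recovered from $V_{|O}$, $V(I)$ and the empirical measure of the $x_i$. The set $K\subset I$ is recovered from the $\delta(x_i,K)$. A point $\Lambda(t)$ is located by the $\delta(x_i,\Lambda(J))$ if it lies in $I$, and by the indicators if it lies in $\overline O$. We write $(X,K)=\Phi(\Xi,Y)$ for this reconstruction.

\smallskip
\noindent{\it Step 2: a cell of $X$ gives a stopping set of $Y$.}
Fix a word $w$. Let $A_r$ be the event that $Y_w$ is a cell contained in $O$. On $A_r$, view $P=U_w$ as an open subset of $Y$, with root $\Lambda_w(0)$, so that $\wh P=Y_w$. Off $A_r$, set $P=\varnothing$. The set $Y\setminus P$ is attached in $Y$, since removing the open Jordan domain $Y_w^\circ$ does not disconnect $Y$. Let $\zeta$ be a real variable that encodes, on $E_w$, both $\xi_w$ and the traces of $K$ on the pieces. We claim that $Y\setminus P$, with these marks, is a marked stopping set of $Y$.

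Resample the cell $Z$ of $Y$ associated with a given word. This gives a surface $Y'$ and a $(Y\setminus Z)$-isomorphism $\psi:Y\to Y'$. Since $\Xi$ is independent of $Y$, the pairs $(\Xi,Y')$ and $(\Xi,Y)$ have the same law on the event that $Z$ is a cell. Set $(X',K')=\Phi(\Xi,Y')$, and suppose that $Z\subset P$.

The points $\lambda(t)$ that are linked to some $x_i$ by a finite bound in the definition of $\Delta$ are those of $Y\setminus O$. Their parameters $t$ are determined by $\Xi$, and they lie outside $Z$. Hence, in both gluings, short chains starting near a given point outside the resampled cell do not reach it. It follows that $\psi$ and the identity on the $x_i$ induce an $(X\setminus Z)$-isomorphism $X\to X'$, which maps $K$ to $K'$. Since $X\setminus U_w\subset X\setminus Z$, Lemma \ref{locality} shows that this map transports $P$ and its root, and that $\zeta$ is unchanged. In particular, the event $\{Z\subset P\}$ implies its resampled version, and so a.s.\ coincides with it. This proves the claim.

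By Proposition \ref{onehole}, $Y_w$ has law $\Theta_{\ell_w}$ given $A_r$ and $\zeta$. Let $r\downarrow0$ along admissible values. As $X\setminus K$ is connected, the events $A_r$ increase to $E_w$. So $Y_w$ has law $\Theta_{\ell_w}$ given $E_w$ and $\zeta$, which means that $K$ is a stopping set.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{onestep}]
By (B2), we may take $t=0$. For $\ell<\infty$, the results of \cite{LGRdisk} condition on $H$ with its boundary curve started at $\Lambda(0)$. This determines $\alpha$ and $\beta$, because by (B4), $\Gamma$ is the only maximal nondegenerate arc of this curve at constant distance from $\Lambda(0)$. So (i) and (iii) hold as stated.

Let $\ell=\infty$. Fix $T>|b|$ and $a>r$, and set $E^T=E\cap\{-T\le\alpha,\ \beta\le T\}$. On $E^T$, the set $U$ lies in the hull of radius $r$. The same is true in a disk of perimeter larger than $2T$. Use the coupling (B3) with $A>4a$. With probability tending to $1$, the event $E^T$ holds in both spaces or in neither. When it holds, the two spaces have the same $Y$, the same $\alpha,\beta$, and the same decorated ball of radius $a$ around $\Lambda(0)$ in $H$. So (i) transfers to the half-plane. The identity
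$$\E[h(\xi)\Psi(Y);E^T]=\E[h(\xi)\Theta_{\ell'}(\Psi);E^T]$$
also transfers, for bounded $\Psi$ and bounded $h$ depending only on $\alpha$, $\beta$ and this ball. Letting $a,T\to\infty$ gives (iii).

Finally, $D$ is bounded by the two metrics in (ii). Conversely, $D(\Lambda(0),\cdot)=r$ on $\Gamma$, so each concatenation in (B4) meets $\Gamma$ finitely many times. Cutting it at these times gives a chain in $Y$ and $H$ whose total length is no larger. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
Write $d_n$ for the metric of $Y_n$, and $d,\mu,\lambda$ for the metric, measure and curve of $Y$. By \cite[Proposition 1.5]{GM}, we can embed all these spaces in a common compact space in which the sets, measures and curves converge. In particular, $\partial Y_n\to\partial Y$. The inclusions $f_n:Y_n\to X$ are $1$-Lipschitz. Along a subsequence, they converge to a $1$-Lipschitz map $f:Y\to X$, in the sense that $f_n(y_n)\to f(y)$ whenever $y_n\to y$. The image of $f$ contains $O$.

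Considering geodesics of $X$ and using (C1), we get, for $y,y'\in Y_n$,
$$d_n(y,\partial Y_n)=D(y,X\setminus Y_n^\circ),\qquad d_n(y,y')=D(y,y')\ \text{ if }D(y,y')<d_n(y,\partial Y_n).$$
The sets $X\setminus Y_n^\circ$ converge to $X\setminus O^\circ$ in the Hausdorff metric. Hence, for $y,y'\in Y$,
$$d(y,\partial Y)=D(f(y),X\setminus O^\circ),\qquad d(y,y')=D(f(y),f(y'))\ \text{ if }D(f(y),f(y'))<d(y,\partial Y).$$
The first identity gives $f^{-1}(O^\circ)=Y^\circ$. The second shows that $f:Y^\circ\to O^\circ$ is a bijection, and that both it and its inverse are locally isometric. So $f$ preserves lengths, and by (S1) it is an isometry from $(Y^\circ,d)$ onto $(O^\circ,d_O)$. It extends to an isometry $g:Y\to\wh O$ with $f=\pi\circ g$. Since $f_*\mu=\lim V_{|Y_n}=V_{|O}$ and $\mu(\partial Y)=0$, the map $g$ preserves the measures. Thus $\wh O$ is a surface, with boundary curve $g\circ\lambda$.

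This curve has the correct orientation. Indeed, fix $z\in O^\circ$. For large $n$, the loop $\Lambda_n$ winds once around $z$ in the positive direction. These loops converge uniformly to $\pi\circ g\circ\lambda$, which avoids $z$, so this loop does the same.

Finally, suppose that $\Lambda_n(0)\to o$ in $\wh O$. Take $y\in Y^\circ$ and $y_n\in Y_n$ with $y_n\to y$. Then $f_n(y_n)\to g(y)$ in $\wh O$. Since $d_O\le d_n$ on $Y_n$, we get $d_O(o,g(y))\le d(\lambda(0),y)$. Letting $y\to\lambda(0)$ shows that $g(\lambda(0))=o$.
\end{proof}

\end{document}
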